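\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cstar}{\mathrm{C}^*}
\newcommand{\cmax}{\cstar_{\mathrm{max}}}
\newcommand{\cred}{\cstar_{\mathrm{red}}}
\newcommand{\cl}[1]{\cstar_{\ell^{#1}}}

\title[A chain of exotic group C*-algebras]{A chain of exotic group C*-algebras\\ without free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
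We prove that the $\ell^p$-completions of Brown and Guentner, $2\le p\le\infty$, are pairwise distinct for every group containing Thompson's group $F$. This extends the Higson--Ozawa--Okayasu theorem from free groups to many groups without non-abelian free subgroups, among them Monod's groups of piecewise projective homeomorphisms. Every exponent $2<p<\infty$ is realised by an explicit positive definite function and by an irreducible representation.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The $\ell^p$-completions}
Let $\Gamma$ be a discrete group. A C*-completion of its group ring is \textbf{exotic} if its norm dominates the reduced norm and is neither the reduced nor the maximal norm. Brown and Guentner~\cite{BG} introduced a canonical family of candidates. Given $2\le p\le\infty$, a unitary representation is an \textbf{$\ell^p$-representation} if the matrix coefficients of a dense subspace of vectors lie in $\ell^p(\Gamma)$. The algebra $\cl{p}(\Gamma)$ is the completion of the group ring with respect to all these representations. For $q<p$ there are canonical epimorphisms
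\[
\cmax(\Gamma)=\cl{\infty}(\Gamma)\lra \cl{p}(\Gamma)\lra\cl{q}(\Gamma)\lra\cl{2}(\Gamma)=\cred(\Gamma).
\]
The $\ell^p$-representations absorb arbitrary representations under tensor product. These completions therefore carry more structure than a general exotic algebra: they are compact quantum groups~\cite{BG,KS} and they give rise to crossed products~\cite{KLQ}.

The chain collapses when $\Gamma$ is amenable, and the basic problem is to determine when its terms are distinct. For non-abelian free groups, Brown and Guentner showed that some term is exotic. Higson, Ozawa and Okayasu then proved that all terms are distinct, see~\cite{Oka}, and this passes to every group with a non-abelian free subgroup~\cite{Wie}. Samei and Wiersma~\cite{SW} reached the same conclusion for non-amenable groups which have an integrable form of the Haagerup property together with either rapid decay or the Kunze--Stein property; see also~\cite{dLS}. As far as we know, every discrete group for which the conclusion has been established in this literature contains a non-abelian free subgroup.

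\subsection{Groups without free subgroups}
In the spirit of the von Neumann--Day problem, Gerasimova and Monod~\cite{GM} looked for large families of exotic algebras in the absence of free subgroups. They considered the group $\Gamma_S$ of piecewise-$\SL_2(\ZZ[1/S])$ homeomorphisms of the line, where $S$ is a set of primes, see~\cite{Mon}. Leaving the $\ell^p$ method aside, they used the quasi-regular representations on $\Gamma_S/\Gamma_T$ with $\varnothing\ne T\subsetneqq S$. These are irreducible, and they give uncountably many exotic algebras when $S$ is infinite.

We show that the canonical chain is itself strict for all these groups. All that is needed is a copy of \textbf{Thompson's group $F$}, the group of increasing piecewise affine homeomorphisms of $[0,1]$ with dyadic breakpoints and with slopes in $2^\ZZ$.

\begin{thm*}
Let $\Gamma$ be any group containing $F$. Then the canonical epimorphism
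\[
\cl{p}(\Gamma)\lra\cl{q}(\Gamma)
\]
is not injective for any $2\le q<p\le\infty$. More precisely, let $2<p<\infty$.
\begin{enumerate}[(i)]
\item There is a positive definite function in $\ell^p(\Gamma)$ which does not extend continuously to $\cl{q}(\Gamma)$ for any $q<p$.\label{pt:function}
\item There is an irreducible representation $\pi_p$ of $\Gamma$ which extends to $\cl{q}(\Gamma)$ if and only if $q\ge p$.\label{pt:irred}
\item If $\cred(\Gamma)$ is simple, then $\cstar(\pi_p)$ is exotic.\label{pt:exotic}
\end{enumerate}
\end{thm*}

By Thurston's projective model of $F$, see~\cite{CFP}, the Theorem applies to $\Gamma_S$ for every $S$, including finite or empty $S$. It applies to $F$ itself and to the Lodha--Moore group~\cite{LM}, which are finitely presented and have no non-abelian free subgroups. More generally, it applies to every locally moving group of homeomorphisms of the line~\cite{BMRT}. In each case $p\mapsto\ker\pi_p$ injects an interval into the primitive dual. Since $\cred(\Gamma_S)$ is simple~\cite{LBMB}, for $\Gamma_S$ this interval consists of exotic algebras.

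The Theorem implies that $F$ is not amenable. This last fact is a recent theorem of OpenAI~\cite{OAI}, with an exposition in~\cite{KL}. We do not reprove it; we use its statement once, at the end of Section~\ref{sec:decoding}. The tools of the free case are not available here. The group $F$ lacks rapid decay because it contains $\ZZ\wr\ZZ$, and its von Neumann algebra does not even contain the reduced C*-algebra of a non-abelian free group~\cite{vND}.

\medskip

Here is the idea of the proof. The Haagerup functions of Farley~\cite{Far} and of Brothier--Jones~\cite{BJ} can be read as the probability that a percolation cluster in a tree contains the carets of a given group element. We make this cluster visible to an abelian subgroup by decorating it with a singular measure, in the manner of Riesz products, whose Fourier transform is in $\ell^p$ and no better. (Wreath products were used by Monod and Ozawa~\cite{MO} for a similar passage from random forests to representations.) In an $\ell^q$-representation with $q<p$, only finite clusters can imitate this decoration. On the other hand, an infinite cluster contains a binary tree on which $F$ acts without any statistical defect. An approximation by $\ell^q$-representations would thus yield almost invariant random \emph{finite} binary trees, and hence an invariant mean on $F$.

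\section{Proof of the Theorem}
Call a positive definite function \textbf{weakly $\ell^p$} if it is a pointwise limit of positive definite functions belonging to $\ell^p$. These functions are exactly the positive functionals on $\cl{p}$. Indeed, the GNS representation of a positive definite function in $\ell^p$ is an $\ell^p$-representation. Conversely, a positive functional is a weak-* limit of sums of vector functionals taken from any faithful family of representations~\cite[3.4.1]{Dix}. Being weakly $\ell^p$ is preserved under restriction to a subgroup and under extension by zero to a larger group. We can therefore work in a subgroup of $F$.

Fix $2<p<\infty$. Choose an integer $k\ge3$ so large that
\begin{equation}\label{eq:k}
e^3k^2z^p<1,\qquad\text{where } z=2/k.
\end{equation}
Choose also a sequence $0<\rho_j<1$ such that
\begin{equation}\label{eq:rho}
\sum_j\rho_j^p\le\frac1{3k}\qquad\text{and}\qquad\sum_j\rho_j^q=\infty\ \text{ for all }q<p.
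\end{equation}
For instance, $\rho_j^p$ can be a small multiple of $1/(j\log^2(j+1))$.

\subsection{A subgroup of $F$}
A \textbf{cell} of depth $n$ is an interval $[ak^{-n},(a+1)k^{-n}]\se[0,1]$ with $a\in\ZZ$. Every cell is cut into $k$ children by its $k-1$ \textbf{division points}. Each element of $D=\ZZ[1/k]\cap(0,1)$ is a division point of exactly one cell.

A \textbf{tree} is a set of cells which is closed under taking parents; it may be empty or infinite. A tree $\omega$ is determined by the set $D(\omega)$ of division points of its cells. The \textbf{leaves} of a finite tree $T$ are the maximal cells not in $T$. They subdivide $[0,1]$ at the points of $D(T)$, and there are $1+(k-1)|T|$ of them.

Let $G$ be the $k$-ary Thompson group~\cite{Bro}. Its elements are the homeomorphisms of $[0,1]$ which send the leaves of some finite tree affinely, and in order, onto the leaves of another. For $g\in G$, let $T_g$ be the set of cells which $g$ does \emph{not} map affinely onto a cell. This is a finite tree. The map $I\mapsto gI$ is an inclusion-preserving bijection from the complement of $T_g$ onto the complement of $T_{g\inv}$. It sends leaves to leaves, and so $|T_g|=|T_{g\inv}|$.

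If a tree $\omega$ contains $T_g$, define $g\omega$ as the tree whose complement is $\{gI:I\notin\omega\}$. Then $g\omega\supseteq T_{g\inv}$ and $D(g\omega)=gD(\omega)$. This is a partial action: if $\omega\supseteq T_h$ and $h\omega\supseteq T_g$, then $\omega\supseteq T_{gh}$ and $(gh)\omega=g(h\omega)$.

Let $L=\bigoplus_\NN\ZZ$ and consider the permutational wreath product
\[
W=A\rtimes G,\qquad A=\bigoplus_{x\in D}L.
\]

\begin{lem}\label{lem:embed}
The group $W$ embeds into $F$.
\end{lem}

\begin{proof}
This is a Denjoy-type construction; compare~\cite{Fuj} for the binary case. Subdivide $[0,1]$ into $2k-1$ consecutive standard dyadic intervals $U_1,J_1,U_2,\dots,J_{k-1},U_k$. We attach standard dyadic intervals $\tilde I$ and $\tilde x$ to every cell $I$ and every $x\in D$, starting with $[0,1]$ for the root. Once $\tilde I$ is defined, its affine copy of $U_i$ is attached to the $i$th child of $I$, and its affine copy of $J_i$ to the $i$th division point of $I$.

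Let $g\in G$ and let $T\supseteq T_g$ be a finite tree. The intervals $\tilde I$ and $\tilde x$, for $I$ a leaf of $T$ and $x\in D(T)$, subdivide $[0,1]$. Let $\tilde g\in F$ send them affinely onto $\widetilde{gI}$ and $\widetilde{gx}$. Enlarging $T$ does not change $\tilde g$. Hence $g\mapsto\tilde g$ is an injective homomorphism, and $\tilde g$ maps $\tilde x$ affinely onto $\widetilde{gx}$ for every $x\in D$. Finally, non-trivial elements with disjoint supports provide a copy of $L$ in $F$. Placing an affine copy of it in every interval $\tilde x$ gives the embedding.
\end{proof}

\subsection{Percolation}\label{sec:perc}
Let $K=\TT^\NN$ be the dual of $L$. The dual of $A$ is then $K^D$, on which $G$ acts by $(g\theta)_x=\theta_{g\inv x}$.

Given numbers $0<r_j<1$, the product of the corresponding Poisson kernels is a symmetric probability measure on $K$ with Fourier transform $n\mapsto\prod_jr_j^{|n_j|}$. \emph{If $\sum r_j^2=\infty$, this measure is singular.} Indeed, by Chebyshev's inequality, the functions
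\[
\zeta\longmapsto\sum_{j\le J}r_j\,\mathrm{Re}\,\zeta_j\Big/\sum_{j\le J}r_j^2
\]
tend in probability to $1$ for this measure and to $0$ for the Haar measure.

Let $\nu$ be the measure with parameters $\rho_j$. It is singular by~\eqref{eq:rho}, and
\begin{equation}\label{eq:nu}
\|\hat\nu\|_p^p=\prod_j\frac{1+\rho_j^p}{1-\rho_j^p}\le\exp\Big(3\sum_j\rho_j^p\Big)\le e^{1/k}.
\end{equation}

Declare the cells open independently with probability $z$, and let $\omega$ be the tree of those cells which are open together with all their ancestors. A finite tree $T$ is contained in $\omega$ with probability $z^{|T|}$. Given $\omega$, choose the coordinates of $\theta\in K^D$ independently, with law $\nu$ for $x\in D(\omega)$ and with the Haar law otherwise. Let $P$ be the law of $\theta$.

Fix a Haar-null Borel set $K_0\se K$ with $\nu(K_0)=1$. Let $X\se K^D$ be the Borel set of those $\theta$ for which $\{x:\theta_x\in K_0\}$ is of the form $D(\omega)$. Then $P(X)=1$, and from now on we regard $\omega$ as a function of $\theta\in X$. We write
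\[
X_T=\{\theta\in X:T\se\omega\},\qquad X_\infty=\{\theta\in X:\omega\text{ is infinite}\}.
\]
Since $kz>1$, we have $P(X_\infty)>0$.

For a cell $I$ and $\theta\in K^D$, let $\theta_I\in K^D$ be the pull-back of $\theta$ under the increasing affine map $[0,1]\to I$. Conditionally on $X_T$, the $\theta_I$ for the leaves $I$ of $T$ have law $P$, the $\theta_x$ for $x\in D(T)$ have law $\nu$, and all of these are independent. Since $|T_g|=|T_{g\inv}|$, it follows that $g$ restricts to a $P$-preserving bijection $X_{T_g}\to X_{T_{g\inv}}$.

We now globalise this partial action. Let $\widetilde X$ be the quotient of $G\times X$ by the equivalence relation
\[
(gh,\theta)\sim(g,h\theta)\qquad\text{for }\theta\in X_{T_h}.
\]
It consists of countably many copies of $X$ glued along measure-preserving maps, and hence it carries a $G$-invariant $\sigma$-finite measure. The map $(g,\theta)\mapsto g\theta$ descends to an equivariant map $\widetilde X\to K^D$, through which the bounded Borel functions on $K^D$ act on $L^2(\widetilde X)$. In particular $A$ acts, and we obtain a unitary representation $\pi$ of $W$. Let $\xi$ be the indicator function of $\{1\}\times X$. By construction,
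\begin{equation}\label{eq:move}
\pi(g)\one_B\,\xi=\one_{gB}\,\xi\qquad\text{for all Borel sets }B\se X_{T_g}.
\end{equation}

Our positive definite function is $\varphi=\langle\pi(\cdot)\xi,\xi\rangle$. For $g\in G$ and $a\in A$, it is given by
\begin{equation}\label{eq:phi}
\varphi(ga)=\int_{X_{T_g}}\langle\theta,a\rangle\,dP(\theta)=z^{|T|}\prod_{x\in D}\hat\nu(a_x),
\end{equation}
where $T$ is the smallest tree containing $T_g$ such that $a$ is supported in $D(T)$.

The element $ga$ is determined by $T$, by $gT$ and by the $(k-1)|T|$ values of $a$ on $D(T)$. The number of trees with $n$ cells is a Fuss--Catalan number, which is at most $\binom{kn}{n}\le(ek)^n$. Thus \eqref{eq:k} and~\eqref{eq:nu} give
\[
\sum_{W}|\varphi|^p\le\sum_{n\ge0}(ek)^{2n}z^{pn}e^n<\infty.
\]
So $\varphi\in\ell^p(W)$. The main point is the following.

\begin{prop*}
Let $\varphi'$ be a positive definite function on $W$ such that $\varphi-\varphi'$ is positive definite. Let $P'$ be the measure on $K^D$ whose Fourier transform is $\varphi'|_A$. If $\varphi'$ is weakly $\ell^q$ for some $q<p$, then $P'(X_\infty)=0$.
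\end{prop*}

The proof occupies Sections~\ref{sec:sparse} to~\ref{sec:decoding}. We can assume $q>2$. Fix a sequence of positive definite functions $\varphi_n\in\ell^q(W)$ converging pointwise to $\varphi'$, and let $P_n$ be the measure on $K^D$ with Fourier transform $\varphi_n|_A$. Then $P_n\to P'$ in the weak-* topology.

\subsection{Sparseness}\label{sec:sparse}
The exponent $q$ is used only in the next lemma. Given an open set $O\se K$ and $\theta\in K^D$, say that a cell is \textbf{$O$-marked} if $\theta_x\in O$ for its first division point $x$. A \textbf{ray} is an infinite sequence of cells, starting at $[0,1]$, in which each is a child of the previous one.

\begin{lem}\label{lem:sparse}
For every $0<\eta<1/k$ there is an open set $O\se K$ with $\nu(O)>1-\eta$ such that, for every $n$ and for $P_n$-almost every $\theta$, there is no ray of $O$-marked cells.
\end{lem}

\begin{proof}
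Define $s$ by $1/s=1/2-1/q$, so that the conjugate exponent $q'$ of $q$ satisfies $1/q'=1/2+1/s$. Let $\nu'$ be the product of Poisson kernels with parameters $\rho_j^{p/s}$. Then $\hat\nu'\in\ell^s(L)$ by the computation~\eqref{eq:nu}. The measure $\nu*\nu'$ has parameters $\rho_j^{1+p/s}$, and
\[
2(1+p/s)=p+2-2p/q<p.
\]
Hence $\nu*\nu'$ is singular by~\eqref{eq:rho}. There is therefore a trigonometric polynomial $0\le v\le1$ on $K$ with
\[
\int v\,d(\nu*\nu')>1-\eta/2\qquad\text{and}\qquad\|\hat v\|_2\,\|\hat\nu'\|_s\le\eta/2.
\]
The trigonometric polynomial $u=v*\nu'$ satisfies $0\le u\le1$ and $\int u\,d\nu>1-\eta/2$. Thus $O=\{u>1/2\}$ has $\nu(O)>1-\eta$. Moreover $\|\hat u\|_{q'}\le\eta/2$ by H\"older's inequality. For distinct points $x_1,\dots,x_m\in D$, a second application of H\"older's inequality gives
\[
P_n\big(\theta_{x_i}\in O\text{ for all }i\big)\le\int\prod_{i=1}^m2u(\theta_{x_i})\,dP_n\le\|\varphi_n\|_q\,\eta^m.
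\]
There are $k^{m-1}$ possibilities for the first $m$ cells of a ray, and $k\eta<1$. The lemma follows by letting $m\to\infty$.
\end{proof}

\subsection{Limits}
Fix a non-principal ultrafilter on $\NN$. For a bounded real Borel function $f$ on $K^D$, let $\mu[f]$ be the weak-* limit of the signed measures $fP_n$ along this ultrafilter. When $f$ is discontinuous, $\mu[f]$ can be very different from $fP'$.

\begin{lem}\label{lem:limits}
The map $f\mapsto\mu[f]$ is linear and positive, and it has the following properties.
\begin{enumerate}[(a)]
\item $\mu[1]=P'$ and $|\mu[f]|\le\|f\|_\infty P$.\label{pt:dom}
\item Let $U\se K^D$ be open. If $f=f'$ holds $P_n$-almost everywhere on $U$ for all $n$, then $\mu[f]$ and $\mu[f']$ agree on the Borel subsets of $U$.\label{pt:local}
\item $\mu[f](gB)=\mu[f\circ g](B)$ for all $g\in G$ and all Borel sets $B\se X_{T_g}$.\label{pt:equi}
\end{enumerate}
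\end{lem}

\begin{proof}
Since $\varphi'$ is dominated by $\varphi$, it is the coefficient of a vector $\xi'=Q\xi$, where $Q$ is a contraction commuting with $\pi(W)$, see~\cite[2.5.1]{Dix}. Then $Q$ commutes with the spectral projections $\one_B$ of $\pi|_A$. Hence $P'\le P$, and~\eqref{eq:move} holds for $\xi'$. The first fact gives~\eqref{pt:dom}. For~\eqref{pt:local}, test against continuous functions supported in $U$.

For~\eqref{pt:equi}, let $(\pi_n,\xi_n)$ be the GNS pair of $\varphi_n$. Let $u,v\colon K^D\to[0,1]$ be continuous. Using the Borel functional calculus of $\pi_n|_A$, we have
\begin{gather*}
\int u^2\,(f\circ g)\,dP_n=\big\langle f\,\pi_n(g)u\xi_n,\ \pi_n(g)u\xi_n\big\rangle,\\
\int v^2f\,dP_n=\langle f\,v\xi_n,\ v\xi_n\rangle.
\end{gather*}
The number $\|\pi_n(g)u\xi_n-v\xi_n\|^2$ is the value of $\varphi_n$ at a fixed element of $\cmax(W)$, and so it converges to $\|\pi(g)u\xi'-v\xi'\|^2$. Therefore
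\[
\Big|\int u^2\,d\mu[f\circ g]-\int v^2\,d\mu[f]\Big|\le2\|f\|_\infty\,\|\pi(g)u\xi'-v\xi'\|.
\]
Now let $u\to\one_B$ and $v\to\one_{gB}$ in $L^2(P)$. The right hand side tends to zero by~\eqref{eq:move}. By~\eqref{pt:dom}, the two integrals tend to $\mu[f\circ g](B)$ and $\mu[f](gB)$.
\end{proof}

\subsection{Homogeneity}
We show next that, in the limit, the joint statistics of the contents of several cells do not depend on the position of these cells.

The \textbf{type} of a cell is the image of its left endpoint under the ring homomorphism $\ZZ[1/k]\to\ZZ/(k-1)\ZZ$. The length of any cell is mapped to~$1$. Hence the type of a leaf of a finite tree is the number of leaves to its left, modulo $k-1$.

A tuple $\II=(I_1,\dots,I_m)$ of cells, $m\ge1$, is \textbf{admissible} if the $I_j$ have type zero, are pairwise disjoint, lie in $(0,1)$ and are listed from left to right. Its \textbf{gaps} are the closures of the $m+1$ components of $[0,1]\smallsetminus\bigcup I_j$. A cell or a gap is \textbf{alive} if it contains infinitely many cells of $\omega$. Let $Y(\II)\se X$ be the event that all $I_j$ are alive. Let $X(\II)\se Y(\II)$ be the event that, in addition, all gaps are alive. An event is \textbf{exterior} to $\II$ if it depends only on which of the cells contained in the gaps belong to $\omega$.

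Given a bounded real Borel function $f$ on $(K^D)^m$, write $f_\II(\theta)=f(\theta_{I_1},\dots,\theta_{I_m})$.

\begin{lem}\label{lem:homog}
There is a number $c(f)$ such that
\[
\mu[f_\II]\big(B\cap X(\II)\big)=c(f)\,P\big(B\cap X(\II)\big)
\]
for every admissible $m$-tuple $\II$ and every event $B$ exterior to $\II$.
\end{lem}

\begin{proof}
Let $\II,\II'$ be admissible $m$-tuples. Let $T,T'$ be finite trees having the cells of $\II$, respectively $\II'$, among their leaves, and with the same number of leaves in corresponding gaps. Let $g\in G$ send the leaves of $T$ onto those of $T'$. Then $T_g\se T$ and $f_{\II'}\circ g=f_\II$. Moreover, $g$ maps $X_T\cap Y(\II)$ onto $X_{T'}\cap Y(\II')$, and it maps $X_T\cap X(\II)$ onto $X_{T'}\cap X(\II')$. Lemma~\ref{lem:limits}\eqref{pt:equi} gives
\begin{align}
\mu[f_\II]\big(X_T\cap Y(\II)\big)&=\mu[f_{\II'}]\big(X_{T'}\cap Y(\II')\big),\label{eq:Y}\\
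\mu[f_\II]\big(X_T\cap X(\II)\big)&=\mu[f_{\II'}]\big(X_{T'}\cap X(\II')\big).\label{eq:X}
\end{align}

We first fix $\II$ and find a constant $c_\II(f)$ for this tuple. By Lemma~\ref{lem:limits}\eqref{pt:dom}, there is a bounded exterior function $\Phi$ with
\[
\mu[f_\II]\big(B\cap Y(\II)\big)=\int_{B\cap Y(\II)}\Phi\,dP
\]
for all exterior $B$. We must show that $\Phi$ is almost surely constant on $X(\II)$.

Condition $P$ on $Y(\II)$. Then $\omega$ contains the tree $T_0$ of strict ancestors of the $I_j$, and the leaves of $T_0$ in the gaps carry independent percolations. Explore each gap in breadth-first order: take the first unexamined cell of the gap whose parent is known to be in $\omega$, and ask whether it is in $\omega$. If no such cell remains, continue with independent dummy answers of the same law. The answers form $m+1$ independent Bernoulli sequences with parameter $z$, and they determine every exterior event. On $X(\II)$, no dummy answer occurs.

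Consider a history of $N$ answers in each gap, none of them a dummy. Let $S_N\in\ZZ^{m+1}$ count the positive answers in each gap. This history is an event $\{T\se\omega,\ R\cap\omega=\varnothing\}$, where $T$ consists of $T_0$ and the accepted cells, and where the set $R$ of rejected cells consists of leaves of $T$. By inclusion--exclusion, the $\mu[f_\II]$-measure of its intersection with $Y(\II)$ is
\[
\sum_{R'\se R}(-1)^{|R'|}\,\mu[f_\II]\big(X_{T\cup R'}\cap Y(\II)\big).
\]
By~\eqref{eq:Y} with $\II'=\II$, this depends only on $N$ and $S_N$. So does the probability of the history. Hence there are uniformly bounded functions $u_N$ on $\ZZ^{m+1}$ such that the conditional expectation of $\Phi$ given any such history is $u_N(S_N)$. By martingale convergence,
\[
\Phi=\limsup_{N\to\infty}u_N(S_N)\qquad\text{almost surely on }X(\II).
\]
The right hand side is almost surely constant by the Hewitt--Savage law, applied to the random walk $(S_N)$. This provides $c_\II(f)$.

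It remains to compare two tuples $\II,\II'$. Since all their cells have type zero, the numbers of leaves in corresponding gaps are always congruent modulo $k-1$. These numbers are positive, and subdividing a leaf adds $k-1$. Thus trees $T,T'$ as in the first paragraph exist. On $X(\II)$, the event $X_T$ coincides with an exterior event, and likewise for $X_{T'}$ on $X(\II')$. The two events in~\eqref{eq:X} have the same positive probability, and hence $c_\II(f)=c_{\II'}(f)$.
\end{proof}

\subsection{Decoding}\label{sec:decoding}
We now construct an invariant finitely additive measure on $F$ of total mass $P'(X_\infty)$.

A \emph{binary tree} is a rooted planar tree in which every vertex has zero or two children; its vertices are labelled by binary words. A finite binary tree $t$ describes a subdivision of $[0,1]$ into standard dyadic intervals. Fix one such subdivision for each number of pieces, and let $\gamma(t)\in F$ send the pieces of the appropriate fixed subdivision affinely onto those of $t$. Any $h\in F$ sends the pieces of some $t$ affinely onto those of some $t'$, both with $m\ge2$ leaves. Write $t[t_1,\dots,t_m]$ for the result of grafting binary trees $t_j$ on the leaves of $t$. If the $t_j$ are finite, then
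\begin{equation}\label{eq:graft}
h\,\gamma\big(t[t_1,\dots,t_m]\big)=\gamma\big(t'[t_1,\dots,t_m]\big).
\end{equation}

\medskip
\noindent\emph{A binary tree in the infinite cluster.}
For almost every $\theta\in X_\infty$, there is a cell all of whose $k^2$ grandchildren are alive. Indeed, given the percolation down to any depth, a cell of $\omega$ at that depth has this property with a fixed positive probability, and L\'evy's zero-one law applies. Take the first such cell in breadth-first order and discard its first and last grandchild. Let $\sigma(\theta)$ be the pair formed by the first two remaining grandchildren of type zero. They exist because $k^2-2\ge2(k-1)$, and they are not adjacent because $k\ge3$.

Define cells $I_w=I_w(\theta)$ for all binary words $w$ as follows. We start with $I_\varnothing=[0,1]$, and $(I_{w0},I_{w1})$ is the image of $\sigma(\theta_{I_w})$ under the affine map $[0,1]\to I_w$. These cells are defined for almost every $\theta\in X_\infty$, are alive and have type zero. For a finite binary tree $t$ with $m\ge2$ leaves, let $\II_t(\theta)$ list the cells $I_w$ for the leaves $w$ of $t$. This tuple is admissible and all its gaps are alive.

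For a fixed tuple $\II$, the event $\{\II_t=\II\}$ is, up to a null set, of the form $B\cap X(\II)$ with $B$ exterior. To see this, let $w$ be an inner vertex of $t$. The choice of $I_{w0},I_{w1}$ depends only on which cells in $I_w$ of depth at most that of $I_{w0}$ are alive. None of these cells is properly contained in a cell of $\II$. Each of them thus either lies in a gap, or contains a cell of $\II$ and is then automatically alive on $X(\II)$.

Lemma~\ref{lem:homog} now gives, for every bounded real Borel function $f$ on $(K^D)^m$,
\begin{equation}\label{eq:sum}
\sum_{\II}\mu[f_\II]\big(\II_t=\II\big)=c(f)\,P(X_\infty).
\end{equation}
The right hand side does not depend on the shape of $t$.

\medskip
\noindent\emph{A locally constant rule.}
Let $\delta>0$. Choose $N$ such that the cells of $\sigma(\theta)$ have depth at most $N$ outside a subset of $X_\infty$ of probability less than $\delta$. Choose $O$ as in Lemma~\ref{lem:sparse}, with $\eta$ so small that, with $P$-probability at least $1-\delta$, all cells of $\omega$ of depth at most $N$ are $O$-marked. By Lusin's theorem, there is a compact set $C\se X_\infty$ with $P(X_\infty\smallsetminus C)<3\delta$ on which both conditions hold and on which $\sigma$ is continuous.

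Extend $\sigma|_C$ to a locally constant map $\sigma'$ on an open neighbourhood $U$ of $C$ in $K^D$, with the same finite set of values. Being $O$-marked is an open condition. After shrinking $U$, we can thus assume that for every $\theta\in U$ all strict ancestors of the two cells of $\sigma'(\theta)$ are $O$-marked.

To every $\theta\in K^D$ we associate a possibly infinite binary tree $\tau(\theta)$, built from the root down. If $\theta\notin U$, it is a single leaf. If $\theta\in U$ and $\sigma'(\theta)=(I,J)$, its root carries the two subtrees $\tau(\theta_I)$ and $\tau(\theta_J)$. The map $\tau$ is Borel. If $\tau(\theta)$ is infinite, then it has an infinite branch, which gives a ray of $O$-marked cells. By the choice of $O$, the tree $\tau(\theta)$ is therefore finite $P_n$-almost surely for every $n$.

For $E\se F$, let $\chi_E$ be the indicator function of the set of those $\theta$ for which $\tau(\theta)$ is finite and $\gamma(\tau(\theta))\in E$. Put
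\[
M_\delta(E)=\mu[\chi_E](X_\infty).
\]
This is a finitely additive positive measure on all subsets of $F$. Since $\chi_F=1$ holds $P_n$-almost everywhere, its total mass is $P'(X_\infty)$.

\medskip
\noindent\emph{Almost invariance.}
Fix $h\in F$ and $t,t'$ as in~\eqref{eq:graft}. Let $Z_\delta$ be the set of those $\theta\in X_\infty$ such that $\theta_{I_w}\in C$ for every inner vertex $w$ of $t$ or of $t'$. For a given cell $I$, the probability that $I$ is alive and $\theta_I\notin C$ is at most $P(X_\infty\smallsetminus C)$. Hence
\[
P(X_\infty\smallsetminus Z_\delta)\le\sum_w\sum_I\min\big(P(I_w=I),\,3\delta\big).
\]
There are finitely many $w$, and the cells $I_w$ do not depend on $\delta$. This bound thus tends to zero with $\delta$ by dominated convergence.

Given $E\se F$, define $f(\theta^1,\dots,\theta^m)$ to be $1$ if all $\tau(\theta^j)$ are finite and $\gamma(t[\tau(\theta^1),\dots,\tau(\theta^m)])\in E$, and to be $0$ otherwise. Fix $\II=(I_1,\dots,I_m)$. Recall that $\sigma'$ is locally constant and agrees with $\sigma$ on $C$, and note that the maps $\theta\mapsto\theta_I$ are continuous. The identity
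\[
\tau(\theta)=t\big[\tau(\theta_{I_1}),\dots,\tau(\theta_{I_m})\big]
\]
therefore holds on an open neighbourhood of $Z_\delta\cap\{\II_t=\II\}$. On that neighbourhood we have $\chi_E=f_\II$. By Lemma~\ref{lem:limits}\eqref{pt:local}, the measures $\mu[\chi_E]$ and $\mu[f_\II]$ agree on $Z_\delta\cap\{\II_t=\II\}$. Both lie between $0$ and $P$. Summing over $\II$ and using~\eqref{eq:sum}, we find
\[
\big|M_\delta(E)-c(f)P(X_\infty)\big|\le P(X_\infty\smallsetminus Z_\delta).
\]
By~\eqref{eq:graft}, the pair $(hE,t')$ defines the same function $f$ as the pair $(E,t)$. Thus the same estimate holds for $M_\delta(hE)$, and
\[
\big|M_\delta(hE)-M_\delta(E)\big|\le2P(X_\infty\smallsetminus Z_\delta).
\]
Any pointwise accumulation point of $M_\delta$ as $\delta\to0$ is consequently a left invariant finitely additive measure on $F$, of total mass $P'(X_\infty)$. Since $F$ is not amenable~\cite{OAI,KL}, this mass is zero. The Proposition is proved.

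\subsection{End of proof}
By Lemma~\ref{lem:embed}, we can regard $W$ as a subgroup of $\Gamma$. Since $P(X_\infty)>0$, the Proposition applied to $\varphi'=\varphi$ shows that $\varphi$ is not weakly $\ell^q$ for any $q<p$. Its extension by zero to $\Gamma$ proves~\eqref{pt:function}. This implies that all terms of the chain are distinct; for the term $p=\infty$, insert a finite exponent between $q$ and $\infty$.

For~\eqref{pt:irred}, let $\mathcal S_q(W)$ be the state space of $\cl{q}(W)$, viewed as a compact metrisable convex set of functions on $W$. By Choquet's theorem, $\varphi=\int\psi\,d\beta(\psi)$ for a probability measure $\beta$ on the extreme points of $\mathcal S_p(W)$. Write $P_\psi$ for the measure on $K^D$ determined by $\psi|_A$, so that $P=\int P_\psi\,d\beta(\psi)$. For $q<p$, the Proposition applies to $\varphi'=\int_{\mathcal S_q(W)}\psi\,d\beta(\psi)$. It shows that $P_\psi(X_\infty)=0$ for $\beta$-almost every $\psi\in\mathcal S_q(W)$. We apply this to a sequence of exponents increasing to $p$. Since $P(X_\infty)>0$, some extreme point $\psi$ of $\mathcal S_p(W)$ lies in no $\mathcal S_q(W)$ with $q<p$.

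The states of $\cl{p}(\Gamma)$ extending $\psi$ form a non-empty closed face, which contains a pure state $\tilde\psi$. Its GNS representation $\pi_p$ is irreducible and extends to $\cl{q}(\Gamma)$ for all $q\ge p$. It does not extend for $q<p$, since otherwise $\psi=\tilde\psi|_W$ would be weakly $\ell^q$.

Finally, suppose that $\cred(\Gamma)$ is simple. Haagerup~\cite{Haa} and Kennedy~\cite{Ken} proved that, in this case, for every finite set $E\se\Gamma\smallsetminus\{1\}$ and every $\epsilon>0$ there are $h_1,\dots,h_n\in\Gamma$ with
\[
\Big\|\frac1n\sum_{i=1}^n\lambda_\Gamma(h_igh_i\inv)\Big\|<\epsilon\qquad\text{for all }g\in E.
\]
Fix an integer $m\ge p$. The function $|\tilde\psi|^{2m}$ is positive definite and weakly $\ell^2$, so it is a state of $\cred(\Gamma)$. By Jensen's inequality, for $g\in E$ we have
\[
\Big|\frac1n\sum_{i=1}^n\tilde\psi(h_igh_i\inv)\Big|^{2m}\le\frac1n\sum_{i=1}^n|\tilde\psi|^{2m}(h_igh_i\inv)<\epsilon.
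\]
The Dirac function at the identity is thus a limit of averages of vector states of $\pi_p$. In other words, $\pi_p$ weakly contains $\lambda_\Gamma$, and we have epimorphisms
\[
\cmax(\Gamma)\lra\cl{p}(\Gamma)\lra\cstar(\pi_p)\lra\cred(\Gamma).
\]
The first is not injective by the above, and the last is not injective by~\eqref{pt:irred}. This proves~\eqref{pt:exotic}.\qed

\section{Comments}
If one only wants \emph{some} $\cl{p}(F)$ to be exotic, the known Haagerup functions suffice. With binary cells, the function $g\mapsto z^{|T_g|}$ on $F$ is the positive definite function of~\cite{Far,BJ}. It belongs to $\ell^p(F)$ as soon as $16z^p<1$, and it tends to $1$ as $z\to1$. By non-amenability, it is not weakly $\ell^2$ for $z$ close to~$1$. This is the argument of Brown and Guentner for free groups. It concerns only large $p$, and it does not separate two given exponents.

\medskip

For a free group, the exponent of the functions used in~\cite{Oka} is set by their rate of decay in the word length. Our mechanism is different. The restriction of $\varphi$ to $G$ belongs to $\ell^q(G)$ for some $q<p$, because~\eqref{eq:k} is a strict inequality. Its restriction to $A$ is weakly $\ell^2$, because $A$ is abelian. The exponent $p$ is encoded in a measure on the dual of $A$, but it is the action of $G$ that prevents it from disappearing in weak limits. The large valency $k$ serves only to make $\varphi$ summable while the percolation remains supercritical, which is why the construction reaches every $p>2$.

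\medskip

Supercriticality is exactly what is needed. The proof of the Proposition works for every $z$ with $1/k<z<1$. If $z\le1/k$, then $\omega$ is almost surely finite. Any two finite trees of the same size are related by exactly one element of $G$ under the partial action, and so $G$ acts on $\widetilde X$ freely and with a fundamental domain, up to a null set. The representation $\pi$ is then induced from the abelian group $A$. Thus, for $0<z<1$, the function~\eqref{eq:phi} is continuous for the reduced norm if and only if $z\le1/k$.

\medskip

As in~\cite{GM} and~\cite{Oka}, we have distinguished the algebras as quotients of $\cmax(\Gamma)$. We have not determined whether the algebras $\cl{p}(F)$ are pairwise non-isomorphic as abstract C*-algebras. Our argument also relies on the self-similarity of $F$, and we make no claim about arbitrary non-amenable groups.

\begin{thebibliography}{BMRT21}

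\bibitem[BG13]{BG}
N.~P. Brown and E.~P. Guentner, \emph{New $\mathrm C^*$-completions of discrete groups and related spaces}, Bull. Lond. Math. Soc. \textbf{45} (2013), 1181--1193.

\bibitem[BJ19]{BJ}
A.~Brothier and V.~F.~R. Jones, \emph{On the Haagerup and Kazhdan properties of R.~Thompson's groups}, J. Group Theory \textbf{22} (2019), 795--807.

\bibitem[BMRT21]{BMRT}
J.~Brum, N.~Matte~Bon, C.~Rivas and M.~Triestino, \emph{Locally moving groups acting on the line and $\mathbb R$-focal actions}, arXiv:2104.14678.

\bibitem[Bro87]{Bro}
K.~S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem[CFP96]{CFP}
J.~W. Cannon, W.~J. Floyd and W.~R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) \textbf{42} (1996), 215--256.

\bibitem[Dix69]{Dix}
J.~Dixmier, \emph{Les $C^*$-alg\`ebres et leurs repr\'esentations}, second edition, Gauthier-Villars, Paris, 1969.

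\bibitem[dLS21]{dLS}
T.~de~Laat and T.~Siebenand, \emph{Exotic group $C^*$-algebras of simple Lie groups with real rank one}, Ann. Inst. Fourier \textbf{71} (2021), 2117--2136.

\bibitem[Far03]{Far}
D.~S. Farley, \emph{Proper isometric actions of Thompson's groups on Hilbert space}, Int. Math. Res. Not. (2003), no.~45, 2409--2414.

\bibitem[Fuj26]{Fuj}
K.~Fujiwara, \emph{Thompson's group $F$ is not weakly amenable}, arXiv:2610.27932.

\bibitem[GM23]{GM}
M.~Gerasimova and N.~Monod, \emph{A family of exotic group C*-algebras}, arXiv preprint, May 2023.

\bibitem[Haa16]{Haa}
U.~Haagerup, \emph{A new look at $C^*$-simplicity and the unique trace property of a group}, Operator algebras and applications, Abel Symp., vol.~12, Springer, 2016.

\bibitem[Ken20]{Ken}
M.~Kennedy, \emph{An intrinsic characterization of $C^*$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 1105--1119.

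\bibitem[KL26]{KL}
S.-h. Kim and Y.~Lodha, \emph{A note on the proof of nonamenability of $F$}, arXiv:2610.18360.

\bibitem[KLQ13]{KLQ}
S.~Kaliszewski, M.~B. Landstad and J.~Quigg, \emph{Exotic group $C^*$-algebras in noncommutative duality}, New York J. Math. \textbf{19} (2013), 689--711.

\bibitem[KS12]{KS}
D.~Kyed and P.~M. So{\l}tan, \emph{Property (T) and exotic quantum group norms}, J. Noncommut. Geom. \textbf{6} (2012), 773--800.

\bibitem[LBMB18]{LBMB}
A.~Le~Boudec and N.~Matte~Bon, \emph{Subgroup dynamics and $C^*$-simplicity of groups of homeomorphisms}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 557--602.

\bibitem[LM16]{LM}
Y.~Lodha and J.~T. Moore, \emph{A nonamenable finitely presented group of piecewise projective homeomorphisms}, Groups Geom. Dyn. \textbf{10} (2016), 177--200.

\bibitem[MO10]{MO}
N.~Monod and N.~Ozawa, \emph{The Dixmier problem, lamplighters and Burnside groups}, J. Funct. Anal. \textbf{258} (2010), 255--259.

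\bibitem[Mon13]{Mon}
N.~Monod, \emph{Groups of piecewise projective homeomorphisms}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 4524--4527.

\bibitem[Oka14]{Oka}
R.~Okayasu, \emph{Free group $C^*$-algebras associated with $\ell_p$}, Internat. J. Math. \textbf{25} (2014), 1450065.

\bibitem[Ope26]{OAI}
OpenAI, \emph{Thompson's group $F$ is nonamenable}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[SW24]{SW}
E.~Samei and M.~Wiersma, \emph{Exotic $\mathrm C^*$-algebras of geometric groups}, J. Funct. Anal. \textbf{286} (2024).

\bibitem[TGF26]{vND}
\emph{Thompson's group factor and the von Neumann--Day problem}, preprint, arXiv:2612.20580.

\bibitem[Wie15]{Wie}
M.~Wiersma, \emph{$L^p$-Fourier and Fourier--Stieltjes algebras for locally compact groups}, J. Funct. Anal. \textbf{269} (2015), 3928--3951.

\end{thebibliography}

\end{document}
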